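# Extremal Kähler metrics minimize the modified K-energy: a short proof with smooth paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that extremal Kähler metrics minimize the modified K-energy, in any Kähler class. We solve the classical nondegenerate Monge–Ampère Dirichlet problem twice, using the first solution as a weight in the second equation. Two integrations by parts show that the energy is almost convex along the resulting smooth path. The proof uses no Bergman kernels, weak geodesics or pluripotential theory.

## 1. Introduction

### The statement

Let $X$ be a compact connected Kähler manifold of dimension $n$. Let $G$ be a compact subgroup of the reduced automorphism group $\mathrm{Aut}_{\rm red}(X)$, whose Lie algebra consists of the holomorphic vector fields with a zero. Fix a $G$-invariant Kähler form $\omega$, and put
$$
\mathcal H^G=\{u\in C^\infty(X,\mathbb R)^G:\ \omega_u:=\omega+i\partial\bar\partial u>0\}.
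$$

For $u\in\mathcal H^G$, let $S_u=\operatorname{tr}_{\omega_u}\mathrm{Ric}(\omega_u)$ be the scalar curvature. Let $P_u$ be the space of all $\omega_u$-Hamiltonians of elements of $\mathfrak g=\mathrm{Lie}(G)$, including the constants. Let $\theta_u$ be the $L^2(\omega_u^n)$-orthogonal projection of $S_u$ onto $P_u$. The *modified K-energy* $E^G$ of D. Guan, Simanca and Chen–Tian is defined, up to an additive constant, by
$$
\frac{d}{dt}E^G(u_t)=-\int_X\dot u\,(S_u-\theta_u)\,\omega_u^n. \tag{1}
$$
Up to a positive factor, this is the functional of Sano and Tipler [ST].

**Theorem 1.** *If $\varphi\in\mathcal H^G$ satisfies $S_\varphi=\theta_\varphi$, then*
$$
E^G(\psi)\ge E^G(\varphi)\qquad\text{for all }\psi\in\mathcal H^G .
$$
*In particular, a $G$-invariant extremal metric $\omega_\varphi$ minimizes $E^G$ in each of the following cases:*

1. *$G$ is a maximal compact connected subgroup of $\mathrm{Aut}_{\rm red}(X)$;*
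2. *$G$ is the closure of the flow of the extremal Killing field $J\nabla S_\varphi$.*

For polarized manifolds, case 1 is the main theorem of [ST], and case 2 is the stronger form in [ST, §3.4]. We need no polarization.

### Previous proofs

Theorem 1 is known, by two methods.

**Geodesics.** Chen [Ch1] proved the constant scalar curvature case when $c_1(X)\le0$, using smooth $\varepsilon$-geodesics. Chen and Tian [CT] stated the general result. Their argument rests on a partial regularity theory that does not hold as stated, by examples of Ross and Witt Nyström (see [BB1, §1.1]).

Berman and Berndtsson [BB1] gave a complete proof by showing that the K-energy is convex along weak geodesics; [BB2] is a recent account. They use Chen's uniform $C^{1,\bar1}$ estimate, the entropy formula for the K-energy, plurisubharmonic variation of Bergman kernels, Bergman asymptotics for nonsmooth weights, and a truncation. Chen, Li and Păun [CLP] replace the Bergman kernels by fibrewise Monge–Ampère equations and a positivity theorem for their variation.

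**Quantization.** In the polarized case, Donaldson [Do] and C. Li [Li] treated constant scalar curvature. Sano and Tipler [ST] treated extremal metrics, and Lahdili [La] treated weighted extremal metrics. These proofs start from the Bergman kernel expansion. They construct finite-dimensional functionals, prove their convexity and their convergence to the energy, and show that the given metric is almost balanced.

### What is new

The proof is new, and so, to my knowledge, is the following statement on which it rests. Write $a^-=\max(-a,0)$.

**Theorem 2.** *Let $\varphi,\psi\in\mathcal H^G$. There is a constant $C$ such that, for every $\varepsilon\in(0,1]$, some smooth path $(u_t)_{0\le t\le1}$ in $\mathcal H^G$ from $\varphi$ to $\psi$ satisfies*
$$
\int_0^1\Big(\frac{d^2}{dt^2}E^G(u_t)\Big)^{-}dt\le C\varepsilon .
$$

The closest earlier result is [CLP, Theorem 5.1]. It gives almost convexity of a *truncated* K-energy along $\varepsilon$-geodesics, with a constant depending on the truncation and on Chen's uniform estimate.

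Our strategy is that of [Ch1]. The new step is a change of the right-hand side of the $\varepsilon$-geodesic equation, which removes the condition on $c_1(X)$. We use a volume form of the type $e^{-Kv}\omega^n$. Such forms occur in [BB1] and [CLP] as barriers for truncating the entropy.

The only substantial analytic input is the smooth solvability of the nondegenerate Dirichlet problem. This general PDE theorem involves neither scalar curvature nor the K-energy. It is also the first step of the geodesic proofs above, and we omit all their later steps. In particular, we need no derivative estimate that is uniform in $\varepsilon$. Compared with the quantization proofs, we introduce no auxiliary functionals and no asymptotic expansions, and the extremal field enters only through one bounded term.

Section 2 recalls classical material. The new argument is Section 3.

## 2. Two classical tools

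We write $\omega_u=ig_{j\bar k}\,dz^j\wedge d\bar z^k$, and
$$
\Delta f=g^{j\bar k}f_{j\bar k},\qquad
\langle\partial f,\partial h\rangle=\operatorname{Re}\,(g^{j\bar k}f_jh_{\bar k}),\qquad
\nabla^{1,0}f=g^{j\bar k}f_{\bar k}\,\partial_j .
$$
Put $Lf=\bar\partial\nabla^{1,0}f$. For a smooth path $u=(u_t)$ in $\mathcal H^G$, put
$$
c(u)=\ddot u-|\partial\dot u|^2 .
$$

### The second variation

The following facts go back to Mabuchi [Ma] and Futaki–Mabuchi [FM]. We include the proof.

**Lemma 3.** *There is a constant $A$ such that $|\theta_u|\le A$ for all $u\in\mathcal H^G$. Along any smooth path in $\mathcal H^G$,*
$$
\frac{d^2}{dt^2}E^G(u_t)=\int_X|L\dot u|^2\,\omega_u^n-\int_Xc(u)\,(S_u-\theta_u)\,\omega_u^n. \tag{2}
$$

*Proof.* For a time-dependent real function $f$, let $Df=\dot f-\langle\partial f,\partial\dot u\rangle$. The operator $D$ obeys the Leibniz rule, $D\dot u=c(u)$, and
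$$
\frac d{dt}\int_Xf\,\omega_u^n=\int_X(\dot f+f\Delta\dot u)\,\omega_u^n=\int_XDf\,\omega_u^n .
$$
The standard identities [Sz, §4.1]
$$
\dot S=-\Delta^2\dot u-R^{j\bar k}\dot u_{j\bar k},\qquad
L^*Lf=\Delta^2f+R^{j\bar k}f_{j\bar k}+g^{j\bar k}S_jf_{\bar k},
$$
where $R^{j\bar k}$ is the Ricci tensor with raised indices, give $DS_u=-\operatorname{Re}L^*L\dot u$.

Let $h\in P_0$, and let $Z$ be its $(1,0)$-gradient for $\omega$. Then $Z$ is holomorphic and $\operatorname{Im}Z\in\mathfrak g$. Hence $h_u:=h+Zu$ is real, and its $(1,0)$-gradient for $\omega_u$ is again $Z$. So $h\mapsto h_u$ is an isomorphism $P_0\to P_u$, with $Dh_u=0$ and $Lh_u=0$.

It follows that, for $h,k\in P_0$, the integrals $\int_X h_uk_u\,\omega_u^n$ and $\int_X h_uS_u\,\omega_u^n$ have zero derivative along every path. As $\mathcal H^G$ is convex, they do not depend on $u$. The isomorphism therefore takes $\theta_0$ to $\theta_u$:
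$$
\theta_u=\theta_0+Vu,\qquad\text{where }V=\nabla^{1,0}\theta_u\text{ is independent of }u .
$$
At a maximum or minimum of $\theta_u$ the field $V$ vanishes, so $\theta_u=\theta_0$ there. Thus $A=\max_X|\theta_0|$ works. Also $D\theta_u=0$, so differentiating (1) gives (2). ∎

### The Dirichlet problem

We use the following theorem, which comes from the work of Caffarelli–Kohn–Nirenberg–Spruck [CKNS], B. Guan [Gu] and Chen [Ch1]. As stated, it is a special case of [GL, Theorem 1.1]. See [Bo] for an exposition in the Kähler case.

> Let $Y$ be a compact connected complex manifold of dimension $N\ge2$ with smooth nonempty boundary. Let $\chi$ be a smooth real $(1,1)$-form and $\mu$ a smooth positive volume form on $Y$. Suppose that $\underline u\in C^\infty(Y)$ satisfies $\chi+i\partial\bar\partial\underline u>0$ and $(\chi+i\partial\bar\partial\underline u)^N\ge\mu$. Then there is $u\in C^\infty(Y)$ with
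> $$\chi+i\partial\bar\partial u>0,\qquad(\chi+i\partial\bar\partial u)^N=\mu,\qquad u|_{\partial Y}=\underline u|_{\partial Y}.$$
> Smoothness and positivity are meant up to the boundary.

Take $Y=X\times[0,1]_t\times(\mathbb R/\mathbb Z)_s$, with complex coordinate $t/2+is$ on the cylinder. For a function $u$ on $Y$, write $\Omega_u=\omega+i\partial\bar\partial_Yu$. A path of potentials is a function on $Y$ that does not depend on $s$. For such a function, $\Omega_u$ restricts to $\omega_{u_t}$ on each copy of $X$, and the block determinant formula gives
$$
\Omega_u^{n+1}=(n+1)\,c(u)\,\omega_u^n\wedge dt\wedge ds. \tag{3}
$$
In particular, $\Omega_u>0$ if and only if $\omega_{u_t}>0$ for all $t$ and $c(u)>0$.

**Lemma 4.** *Fix $\varphi,\psi\in\mathcal H^G$. For each smooth $G$-invariant function $F>0$ on $X\times[0,1]$, there is a unique smooth path $u=u[F]$ in $\mathcal H^G$ from $\varphi$ to $\psi$ with*
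$$
c(u)\,\omega_u^n=F\,\omega^n .
$$
*If $F_1\ge F_2$, then $u[F_1]\le u[F_2]$.*

*Proof.* Take $\chi=\omega$ and $\mu=(n+1)F\,\omega^n\wedge dt\wedge ds$. By (3), the function $\underline u=(1-t)\varphi+t\psi-\lambda t(1-t)$ satisfies the hypotheses of the quoted theorem for large $\lambda$. So a solution exists on $Y$.

Suppose that $\Omega_u,\Omega_v>0$, that $\Omega_u^{n+1}\ge\Omega_v^{n+1}$, and that $u=v$ on $\partial Y$. Then
$$
i\partial\bar\partial_Y(u-v)\wedge\sum_{j=0}^n\Omega_u^j\wedge\Omega_v^{n-j}\ge0 ,
$$
so $u\le v$ by the linear maximum principle. This gives monotonicity and uniqueness. By uniqueness, the solution is $G$-invariant and independent of $s$. ∎

## 3. The proofs

### Proof of Theorem 2

Fix $K>0$ with $\mathrm{Ric}(\omega)\le K\omega$, and a constant $B$ with $\varphi,\psi\le B$. Using Lemma 4, define two paths from $\varphi$ to $\psi$, first $v$ and then $u$, by
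$$
c(v)\,\omega_v^n=\varepsilon\,\omega^n,\qquad\qquad
c(u)\,\omega_u^n=\varepsilon\,e^{K(B-v)}\,\omega^n. \tag{4}
$$
We show that $u$ is the required path. Write $c=c(u)>0$.

Since $\ddot v\ge c(v)>0$, the function $v$ is convex in $t$, so $v\le B$. The second right-hand side in (4) is therefore at least the first, and Lemma 4 gives
$$
u\le v. \tag{5}
$$
Since $\varepsilon\le1$, Lemma 4 also gives $v\ge u[1]$, a lower bound independent of $\varepsilon$. Hence
$$
m:=\int_0^1\!\!\int_Xc\,\omega_u^n\,dt
=\varepsilon\int_0^1\!\!\int_Xe^{K(B-v)}\omega^n\,dt\le C_0\,\varepsilon, \tag{6}
$$
with $C_0$ independent of $\varepsilon$.

**Step 1: integration by parts on $X$.** Fix $t$, and apply $i\partial\bar\partial\log$ to the second equation in (4):
$$
\mathrm{Ric}(\omega_u)=i\partial\bar\partial\log c+\mathrm{Ric}(\omega)+K\,i\partial\bar\partial v
\ \le\ i\partial\bar\partial\log c+K\omega_v .
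$$
Take the trace with respect to $\omega_u$, multiply by $c$, and integrate. Since
$$
\int_Xc\,\Delta(\log c)\,\omega_u^n=-\int_X\frac{|\partial c|^2}{c}\,\omega_u^n\le0,
$$
we obtain
$$
\int_Xc\,S_u\,\omega_u^n\le K\int_X(\operatorname{tr}_{\omega_u}\omega_v)\,c\,\omega_u^n .
$$
By Lemma 3, it follows that
$$
\Big(\frac{d^2}{dt^2}E^G(u_t)\Big)^-\le\int_X\big(K\operatorname{tr}_{\omega_u}\omega_v+A\big)\,c\,\omega_u^n. \tag{7}
$$

**Step 2: integration by parts on $Y$.** At a point of $Y$, choose an $\Omega_u$-unitary basis whose first $n$ vectors are tangent to $X$. Since $\Omega_v>0$, computing traces in this basis gives
$$
\operatorname{tr}_{\omega_u}\omega_v\le\operatorname{tr}_{\Omega_u}\Omega_v=n+1+\Delta_{\Omega_u}(v-u). \tag{8}
$$
By (5), the function $v-u$ is nonnegative. It vanishes on $\partial Y$, so its outward normal derivative there is nonpositive. The divergence theorem on the Kähler manifold $(Y,\Omega_u)$ gives
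$$
\int_Y\Delta_{\Omega_u}(v-u)\;\Omega_u^{n+1}\le0 .
$$
Integrating (8) against $\Omega_u^{n+1}$ and using (3), we get
$$
\int_0^1\!\!\int_X(\operatorname{tr}_{\omega_u}\omega_v)\,c\,\omega_u^n\,dt\le(n+1)\,m. \tag{9}
$$

Together, (6), (7) and (9) give
$$
\int_0^1\Big(\frac{d^2}{dt^2}E^G(u_t)\Big)^-dt\le\big((n+1)K+A\big)\,C_0\,\varepsilon .
$$
This proves Theorem 2. ∎

### Proof of Theorem 1

Let $u$ be the path from $\varphi$ to $\psi$ given by Theorem 2, and put $f(t)=E^G(u_t)$. Since $S_\varphi=\theta_\varphi$, formula (1) gives $f'(0)=0$. By Taylor's formula,
$$
E^G(\psi)-E^G(\varphi)=\int_0^1(1-t)f''(t)\,dt\ge-C\varepsilon .
$$
The left side does not depend on $\varepsilon$, so it is nonnegative.

Now let $\omega_\varphi$ be extremal. Then $S_\varphi$ is a Hamiltonian of the holomorphic Killing field $\xi=J\nabla S_\varphi$, so $S_\varphi=\theta_\varphi$ as soon as $\xi\in\mathfrak g$.

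In case 2 this holds by definition. In case 1, let $G'$ be the identity component of the group of isometries of $\omega_\varphi$ lying in $\mathrm{Aut}_{\rm red}(X)$. It is compact and connected, and it contains both $G$ and the flow of $\xi$. Maximality gives $G'=G$, so $\xi\in\mathfrak g$. ∎

## 4. A by-product

The same paths give an inequality for arbitrary $\varphi,\psi\in\mathcal H^G$. Write $v^\varepsilon=u[\varepsilon]$. By Lemma 4, the initial velocities $\dot v^\varepsilon_0$ increase as $\varepsilon\downarrow0$. By convexity in $t$, they are at most $\psi-\varphi$. So they converge boundedly to a function $\gamma$.

The path $u$ in (4) satisfies $v^{C_1\varepsilon}\le u\le v^\varepsilon$ with $C_1$ independent of $\varepsilon$. Hence $\dot u_0$ also converges boundedly to $\gamma$. Keeping the term $f'(0)$ in Taylor's formula, we get
$$
E^G(\psi)-E^G(\varphi)\ge-\int_X\gamma\,(S_\varphi-\theta_\varphi)\,\omega_\varphi^n .
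$$
By [Ch1], the $L^2(\omega_\varphi^n)$-norm of $\gamma$ is the Mabuchi distance $d(\varphi,\psi)$. The Cauchy–Schwarz inequality then recovers Chen's inequality [Ch2, BB1] in its modified form:
$$
E^G(\psi)-E^G(\varphi)\ge-\,d(\varphi,\psi)\,\|S_\varphi-\theta_\varphi\|_{L^2(\omega_\varphi^n)} .
$$
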